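\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\h}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\exc}{\mathrm{ex}^{\mathrm{conn}}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{The exact maximum size of connected hypergraphs without a long Berge path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $n>k>r\ge3$, the largest number of hyperedges in a connected $r$-uniform hypergraph on $n$ vertices that has no Berge path of length $k$. The earlier exact results require $n$ to be large in terms of $k$ and $r$. In contrast to the case of graphs, the answer involves a divisibility condition and is not monotone in $n$.
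\end{abstract}

\section{Introduction}

Our hypergraphs have no repeated hyperedges. A Berge path of length $k$, written $P_k$, is a sequence $v_1,h_1,v_2,\dots,h_k,v_{k+1}$ of distinct vertices and distinct hyperedges in which $h_i$ contains $v_i$ and $v_{i+1}$. A Berge cycle of length $k\ge2$ is defined in the same way, with $v_{k+1}=v_1$. The $v_i$ are the basic vertices of the path or cycle. A hypergraph is connected if any two of its vertices are joined by a Berge path. We write $\exc_r(n,P_k)$ for the largest number of hyperedges in a connected $r$-uniform $P_k$-free hypergraph on $n$ vertices. Forbidding $P_k$ is a restriction only when $n>k$. Throughout,
\[
t=\floor{\frac{k-1}{2}}\qquad\text{and}\qquad f_r(n,k,a)=\binom{k-a}{r}+(n-k+a)\binom{a}{r-1}.
\]

Erd\H{o}s and Gallai \cite{EG} showed that a $P_k$-free graph on $n$ vertices has at most $(k-1)n/2$ edges. For connected graphs the exact answer is known for every $n$ \cite{Kop,BGLS}.

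\begin{theorem}[Kopylov; Balister-Gy\H{o}ri-Lehel-Schelp]\label{kopylov}
If $n>k\ge3$, then
\[
\exc_2(n,P_k)=\max\{f_2(n,k,1),f_2(n,k,t)\}.
\]
\end{theorem}

For $k>r\ge3$, an $r$-uniform $P_k$-free hypergraph has at most $\frac nk\binom kr$ hyperedges \cite{GKL,DGMT}, and the exact maximum for every $n$ was recently found in \cite{CGHMZ}. The extremal examples there are disjoint unions of cliques. The connected problem was solved asymptotically in \cite{GMSTV}.

\begin{theorem}[Gy\H{o}ri-Methuku-Salia-Tompkins-Vizer]\label{asymptotic}
For fixed $r\ge3$,
\[
\lim_{k\to\infty}\lim_{n\to\infty}\frac{\exc_r(n,P_k)}{k^{r-1}n}=\frac{1}{2^{r-1}(r-1)!}.
\]
\end{theorem}

For large $n$, the exact value was obtained by F\"uredi, Kostochka and Luo \cite{FKL2} when $k\ge4r$, and by Gy\H{o}ri, Salia and Zamora \cite{GSZ} when $k\ge2r+13$. The full range of $k$ for their formula was found in \cite{ZGZ}.

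\begin{theorem}[Zhao-Gerbner-Zhou]\label{long}
If $r\ge3$, $k\ge2r+1$ and $n$ is sufficiently large, then $\exc_r(n,P_k)=f_r(n,k,t)$.
\end{theorem}

Zhang, Broersma, Gy\H{o}ri, Tompkins and Wang \cite{ZBGTW} gave the value $n-r+1$ for $k=r+1$ and large $n$. The values of $k$ in between were settled in \cite{LL}. (In \cite{ZGZ,LL} the parameter counts the vertices of the path, so it is our $k+1$.)

\begin{theorem}[Li-Luo]\label{medium}
If $r\ge3$, $r+2\le k\le2r$ and $n\ge\max\{(r-1)^2,\,k-2+2\binom{k-2}{r-1}\}$, then
\[
\exc_r(n,P_k)=\binom{k-2}{r}+n-k+2.
\]
\end{theorem}

We remove the assumption that $n$ is large, and so obtain the hypergraph analogue of Theorem \ref{kopylov} for all $k>r$.

\begin{theorem}\label{main}
If $n>k>r\ge3$, then
\[
\exc_r(n,P_k)=\max\{k-1,M_1,M_2,M_3\},
\]
where
\begin{align*}
M_1&=\begin{cases}
\dbinom{k-1}{r}+\ceil{\dfrac{n-k+1}{r-1}}&\text{if $n-k+1\le r-1$ or $r-1$ divides $n-k+1$,}\\[2mm]
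0&\text{otherwise,}
\end{cases}\\
M_2&=\binom{k-2}{r}+n-k+2,\qquad\qquad M_3=\binom{k-t}{r}+(n-k+t)\binom{t}{r-1}.
\end{align*}
\end{theorem}

The lower bound comes from the following constructions, in which a clique is a set all of whose $r$-subsets are hyperedges.

For $M_1$, take a clique on $k-1$ vertices. If $n-k+1\le r-1$, add one hyperedge containing all other vertices. If $r-1$ divides $n-k+1$, partition the other vertices into $(r-1)$-sets and extend each to a hyperedge by the same vertex of the clique. A Berge path with two basic vertices outside the clique has length at most $2$, so there is no $P_k$.

For $M_2$, take a clique on $k-2$ vertices, and let each other vertex form a hyperedge with a fixed $(r-1)$-subset of the clique. These other vertices have degree one, so they can only be ends of a Berge path.

For $M_3$, we may assume $t\ge r-1$, as otherwise $M_3\le1$. Take a clique on $k-t$ vertices with a $t$-subset $A$, and let each other vertex form a hyperedge with every $(r-1)$-subset of $A$. Deleting $A$ cuts a Berge path into at most $t+1$ pieces, so the path has at most $2t+(k-2t)=k$ basic vertices.

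Finally, $k-1>M_2$ is possible only if $k\le r+2$ and $n<2r$. In that case, cover the vertices by two hyperedges and add any $k-3$ more.

For example, if $r=4$ and $k=9$, then the values for $n=10,\dots,16$ are
\[
71,\ 71,\ 40,\ 41,\ 72,\ 45,\ 49.
\]
Each of $M_1,M_2,M_3$ occurs in this list, and the function is not monotone in $n$.

We do not determine $\exc_r(n,P_k)$ for $k\le r$, where other constructions take over; see \cite{ZBGTW}. The formula given in the arXiv version of that paper, which is $tn/r+O(1)$, needs an exception at $k=r$. Indeed, disjoint pairs joined to a common $(r-2)$-set give $(n-r+2)/2$ hyperedges and no $P_r$.

Our proof does not use Theorems \ref{kopylov}--\ref{medium}. Like Li and Luo \cite{LL}, we split the hyperedges along a longest Berge cycle. Lemmas \ref{spacing} and \ref{inner}, and some of the rerouting arguments for cycles of length $k-1$, appear in their paper. Lemma \ref{redblue} adapts the red-blue reduction of F\"uredi, Kostochka and Luo \cite{FKL1} and of Gerbner, Methuku and Palmer \cite{GMP} so that a given cycle is preserved. The main new step is Lemma \ref{key}, whose case $d=r$ corresponds to the central part of the argument in \cite{LL}. It lets us show that the more hyperedges there are per vertex outside the cycle, the fewer there can be inside.

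\section{Proof of Theorem \ref{main}}

It remains to prove the upper bound. Let $\h$ be a connected $r$-uniform $P_k$-free hypergraph on $n$ vertices, where $n>k>r\ge3$, and put $N=n-k+1\ge2$. Let $I$ be the bipartite incidence graph of $\h$. We speak of the \emph{nodes} of $I$; each node is a vertex or a hyperedge. Thus $I$ is connected, and no path in $I$ contains more than $k$ vertices.

Note that $M_2\ge n-r+1$. If $I$ is a tree, then $\abs{E(\h)}=(n-1)/(r-1)\le n-r+1$, and we are done. So let
\[
C=v_1,e_1,v_2,\dots,v_c,e_c,v_1
\]
be a longest Berge cycle, viewed also as a cycle of $I$. Put $S=\{v_1,\dots,v_c\}$ and $X=V(\h)\setminus S$. For $v=v_i$ write $v^+=v_{i+1}$ and $v^-=v_{i-1}$.

\begin{definition}
A hyperedge is \emph{outer} if it meets $X$ and is not on $C$. For $Y\subseteq X$, let $\mu(Y)$ be the number of outer hyperedges contained in $S\cup Y$. Let $\J$ be the set of hyperedges that are not outer, so that $\abs{E(\h)}=\abs{\J}+\mu(X)$.

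A \emph{spanning path} is a Berge path with basic vertex set $S$ and with hyperedges in $\J$. An \emph{ear} is a path in $I$ between two distinct nodes of $C$ whose interior avoids $C$. Its \emph{order} is the number of vertices in its interior.
\end{definition}

\begin{observation}\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $I-C$ contains a cycle with $p$ vertices, or a path with $p$ vertices and with an end adjacent to $C$, then $c+p\le k$. In particular, $c\le k-1$.
\item[(ii)] Each of the two arcs of $C$ between the ends of an ear of order $p$ has at least $p$ vertices in its interior.
\item[(iii)] If $a,b\in S$ are joined by an ear of positive order, then there is no spanning $a$-$b$-path.
\end{enumerate}
\end{observation}

For (i), connectivity gives a path through all nodes of $C$ and of the given cycle or path. Since $c\le k<n$, this applies with some $p\ge1$. A failure of (ii) or (iii) would give a cycle longer than $C$.

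\begin{lemma}\label{spacing}
Let $A\ne B$ be $q$-element subsets of $S$, and let $p\ge1$. Suppose that any distinct $a\in A$ and $b\in B$ are separated by at least $p$ vertices along both arcs of $C$. Then $c\ge2q+2p$.
\end{lemma}

\begin{proof}
Let $j=\abs{A\cap B}$. Partition $A\cup B$ into $j+2$ nonempty classes: $A\setminus B$, $B\setminus A$ and the singletons of $A\cap B$. Going around $C$ we change class at least $j+2$ times, and at each change we pass at least $p$ vertices outside $A\cup B$. Hence $c\ge2q-j+(j+2)p\ge2q+2p$.
\end{proof}

Let $\beta(j)=\max\{j,\binom{j}{r-1}\}$. This function is increasing and convex on the nonnegative integers. It equals $j$ for $j\le r$ and $\binom j{r-1}$ for $j\ge r$. By convexity in $z$ with $j+z$ fixed,
\begin{equation}\label{beta}
j+\binom{z}{r-1}\le\beta(j+z).
\end{equation}

\begin{lemma}\label{star}
For every $x\in X$ there is a set $Q\subseteq S$ with $\mu(\{x\})\le\beta(\abs Q)$, any two vertices of which are joined by an ear of order $1$.
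\end{lemma}

\begin{proof}
Consider the outer hyperedges contained in $S\cup\{x\}$. Put into $Q$ the $z$ vertices of $S$ that lie in at least two of them. Add one further vertex of $S$ from each of the $j$ hyperedges that have one. Any two vertices of $Q$ can be joined to $x$ by different hyperedges, and $\mu(\{x\})\le j+\binom z{r-1}$. Now apply \eqref{beta}.
\end{proof}

\begin{lemma}\label{key}
Let $d\ge r$, and suppose that $\mu(Y)>\binom{d-1}{r-1}\abs Y$ for some $Y\subseteq X$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $d+1\le c\le k-d$.
\item[(b)] There are an integer $p$ with $1\le p<d$ and $2d\le c\le k-p$, and two different $(d-p)$-element sets $A,B\subseteq S$, such that any distinct $a\in A$ and $b\in B$ are joined by an ear of order $p$.
\end{enumerate}
In particular, $k\ge2d+1$.
\end{lemma}

\begin{proof}
In (b) it suffices to find $A$ and $B$, since the bounds on $c$ then follow from Observation \ref{basic} and Lemma \ref{spacing}. Put $m=\binom{d-1}{r-1}$, and take a minimal $Y$ with $\mu(Y)>m\abs Y$. Let $\mathcal F$ be the set of outer hyperedges contained in $S\cup Y$.

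If $\abs Y=1$, then (b) holds with $p=1$. For $d=r$, take the intersections with $S$ of two members of $\mathcal F$. For $d>r$ we have $m=\beta(d-1)$, so the set $Q$ of Lemma \ref{star} has at least $d$ vertices, and we take two of its $(d-1)$-subsets.

Now let $\abs Y\ge2$. By minimality, some $g\in\mathcal F$ has two vertices in $Y$. Also, every nonempty $Z\subseteq Y$ meets $\mu(Y)-\mu(Y\setminus Z)>m\abs Z$ members of $\mathcal F$. By Hall's theorem, we can let every $y\in Y$ \emph{own} $m$ members of $\mathcal F$ containing it, so that no hyperedge has two owners and $g$ has none.

Consider all ways of giving each $y\in Y$ its own $m$ such hyperedges, together with a Berge path $x_1,g_1,\dots,g_{p-1},x_p$ satisfying these conditions: $p\ge2$, all $x_i\in Y$, all $g_i\in\mathcal F$, and each $g_i$ is unowned or has its owner in $\{x_i,x_{i+1}\}\setminus\{x_1,x_p\}$. The hyperedge $g$ shows that such a choice exists. Take one with $p$ maximum, and put $P=\{x_1,\dots,x_p\}$.

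The hyperedges owned by $x_1$ or $x_p$ are not on the path. They are contained in $S\cup P$, since otherwise the path could be extended. Moreover, the $m$ hyperedges owned by a vertex $y$ cover at least $d$ vertices. If they cover exactly $d$, then they are all the $r$-subsets of that $d$-set which contain $y$.

Suppose that $p<d$. Let $A'$ and $B'$ be the sets of vertices of $S$ covered by the hyperedges of $x_1$ and of $x_p$, respectively. Both have size at least $d-p$. They are not the same set of size $d-p$, for then an $r$-subset of $A'\cup P$ containing $x_1$ and $x_p$ would have two owners. So we can choose different $(d-p)$-sets $A\subseteq A'$ and $B\subseteq B'$, and (b) holds.

Suppose that $p\ge d$. We may assume that $x_1$ owns a hyperedge not contained in $\{x_1,\dots,x_d\}$. If it does not, then it owns all $r$-subsets of this set containing it, so $g_1$ is not such a subset. Then we let one of these subsets containing $x_2$ take over the place and the owner (if any) of $g_1$, and we give $g_1$ to $x_1$. This does not change the hyperedges of $x_p$, so we can arrange the symmetric property at $x_p$ too.

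If $x_1$ owns a hyperedge containing some $x_i$ with $i>d$, then $I-C$ contains a Berge cycle of length at least $d+1$. Now (a) follows from the maximality of $C$ and Observation \ref{basic}(i). The same applies at $x_p$. Otherwise both ends own a hyperedge meeting $S$. Then $c+p\le k$, and the path extends to a Berge cycle of length at least $p+1$, so again (a) holds.
\end{proof}

Call two distinct vertices $a,b\in S$ \emph{linked} if $a\in g$ and $b\in g'$ for two different outer hyperedges $g,g'$.

\begin{lemma}\label{tight}
Let $c=k-1$.
\begin{enumerate}
\item[(i)] Every outer hyperedge meets $S$. If two outer hyperedges share a vertex of $X$, then neither has another vertex in $X$.
\item[(ii)] If $v_i$ lies in an outer hyperedge, then $e_{i-1},e_i\subseteq S$.
\item[(iii)] No spanning path joins two linked vertices. In particular, linked vertices are not consecutive on $C$.
\end{enumerate}
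\end{lemma}

\begin{proof}
By Observation \ref{basic}(i), a path in $I-C$ with an end adjacent to $C$ contains at most one vertex. Let $D$ be a component of $I-C$ with at least two vertices. No vertex of $D$ is adjacent to $C$, so some hyperedge $g$ of $D$ meets $S$, and $g$ must contain every vertex of $D$. Suppose that $D$ has a second hyperedge $g'$. If $g'$ has two vertices $x,y\in X$, we get the forbidden path $g,x,g',y$. If it has only one, $x$, then it meets $S$, and we get the forbidden path $g',x,g,y$ for another vertex $y$ of $D$. So $g$ is the only hyperedge of $D$, and (i) follows.

If (ii) or (iii) fails, then some spanning path extends at both ends, by two different unused hyperedges, to vertices $x,y\in X$. This gives a $P_k$ if $x\ne y$, and a cycle longer than $C$ if $x=y$.
\end{proof}

Everything so far holds for every longest cycle. Say that $e_i$ \emph{protrudes} if $e_i\not\subseteq S$. In Lemmas \ref{redblue}--\ref{sparse} we assume that, among the Berge cycles with basic vertex set $S$, the cycle $C$ has the least number $s$ of protruding hyperedges. Note that $\J$ consists of these $s$ hyperedges and all hyperedges contained in $S$.

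\begin{definition}
The \emph{weight} $\omega(G)$ of a graph $G$ with red and blue edges is the number of its blue edges plus the number of its red $r$-cliques.
\end{definition}

By \eqref{beta}, deleting a vertex of degree $j$ lowers the weight by at most $\beta(j)$. If $G$ has $m\ge2$ vertices, then each edge lies in at most $\binom{m-2}{r-2}$ cliques of size $r$, and hence
\begin{equation}\label{weight}
\omega(G)\le\frac{\abs{E(G)}}{\binom m2}\max\left\{\binom m2,\binom mr\right\}.
\end{equation}
The maximum here is $\binom mr$ for $m\ge r+2$ and $\binom m2$ for $m\le r+2$.

\begin{lemma}\label{redblue}
If $c\ge3$, then there are a red-blue graph $G$ on $S$ containing the cycle $v_1\dots v_c$, and an injection $\phi\colon E(G)\to\J$ with $\pi\subseteq\phi(\pi)$ for every edge $\pi$, such that $\abs{\J}\le\omega(G)$.
\end{lemma}

\begin{proof}
Take an edge-maximal graph $G$ on $S$ that contains the cycle and has such an injection $\phi$. Call $h\in\J$ \emph{spare} if there is a sequence $h_0,\pi_1,h_1,\dots,\pi_j,h_j=h$, with $j\ge0$, in which $h_0\in\J$ is outside the image of $\phi$, $\pi_i\subseteq h_{i-1}$ and $\phi(\pi_i)=h_i$. Reassigning each $\pi_i$ to $h_{i-1}$ along a shortest such sequence gives an injection that avoids $h$. Therefore $h\subseteq S$ by the minimality of $s$, and every pair in $h$ is an edge by the maximality of $G$.

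Color an edge red if it lies in a spare hyperedge, and blue otherwise. Spare hyperedges are red $r$-cliques. The image of a red edge is spare, so every other member of $\J$ is the image of a blue edge.
\end{proof}

Fix such $G$ and $\phi$. Every Hamiltonian path of $G$ gives a spanning path. We will use the following form of Ore's argument \cite{Ore}.

\begin{observation}\label{ore}
If $a\ne b$ and $G$ has no Hamiltonian $a$-$b$-path, then $a^+b^+\notin E(G)$ and $\deg(a^+)+\deg(b^+)\le c$. The same holds for $a^-$ and $b^-$.
\end{observation}

\begin{proof}
The vertices $a,b$ are not consecutive. List $S$ as $z_1,\dots,z_c$ in the order $a^+,\dots,b,a,a^-,\dots,b^+$, and let $z_j=b$. If $z_1z_c$ is an edge, or if $z_1z_{i+1}$ and $z_iz_c$ are both edges for some $i\ne j$, then $G+ab$ has a Hamiltonian cycle through $ab$, which is impossible. Summing over $1\le i\le c-1$ gives the bound.
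\end{proof}

\begin{lemma}\label{inner}
We have $\abs{\J}\le\max\{c,\binom cr\}$.
\end{lemma}

\begin{proof}
For $c\ge r+2$, use Lemma \ref{redblue} and \eqref{weight}. Let $c\le r+1$, and suppose that a hyperedge $g\subseteq S$ is not on $C$. Since $S$ has at most $c$ subsets of size $r$, some $e_i$ protrudes. If $c=r$, then $g$ can replace $e_i$, contradicting the minimality of $s$. If $c=r+1$, then $g$ can replace any of $c-2\ge2$ hyperedges of $C$, so these are contained in $S$. Counting $g$, we have three $r$-subsets of $S$, each of which can be left off the cycle without moving the protruding hyperedges. One of the three contains $\{v_i,v_{i+1}\}$ and can then replace $e_i$, again a contradiction.
\end{proof}

We can now deal with the case of many outer hyperedges.

\begin{lemma}\label{dense}
If $\mu(Y)>\abs Y$ for some $Y\subseteq X$, then $\abs{E(\h)}\le\max\{M_2,M_3\}$.
\end{lemma}

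\begin{proof}
Let $d$ be the largest integer satisfying the hypothesis of Lemma \ref{key}. Then $r\le d\le t$ and $\mu(X)\le(n-c)\binom d{r-1}$. Put $T=\binom t{r-1}=\beta(t)$ and
\[
\psi(j)=\binom{k-j}{r}+(j-1)T+N\binom{j}{r-1}.
\]
We first check that $\psi(d)\le\max\{M_2,M_3\}$. As $\psi$ is convex and $\psi(t)=M_3$, it suffices to bound $\psi(3)$. We have
\[
M_2-\psi(3)=\binom{k-3}{r-1}+1-2T+N\left(1-\binom3{r-1}\right).
\]
For $r\ge4$ this is positive, because $\binom{k-3}{r-1}\ge\binom{2t-2}{r-1}\ge\frac{(2t-2)(2t-3)}{t(t-1)}T\ge2T$. If $r=3$ and $\psi(3)>M_2$, then $2N\ge\binom{k-3}2+2-2T$, and so
\[
\psi(4)-\psi(3)=3N+T-\binom{k-4}2\ge\frac12\binom{k-3}2+k-1-2T\ge\frac{t+3}2>0.
\]
By convexity, $\psi(3)\le\psi(t)$ in this case. This proves the bound on $\psi(d)$.

Both outcomes of Lemma \ref{key} give $c\ge d+1$. If $c\le k-d$, then Lemma \ref{inner} yields
\[
\abs{E(\h)}\le\binom cr+(n-c)\binom d{r-1}\le\binom{k-d}r+(n-k+d)\binom d{r-1}\le\psi(d).
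\]
So assume that $c>k-d$. Then (b) holds. By Observations \ref{basic}(iii) and \ref{ore}, for any distinct $a\in A$ and $b\in B$, one of $a^+,b^+$ has degree at most $\floor{c/2}\le t$ in $G$. Thus $\deg(v^+)\le t$ for all $v\in A$, or for all $v\in B$, or for all but one $v\in A\cup B$. In each case at least $d-p\ge c-k+d$ vertices have degree at most $t$. Deleting $c-k+d$ of them, we obtain
\begin{equation}\label{trade}
\abs{\J}\le\max\left\{\binom{k-d}2,\binom{k-d}r\right\}+(c-k+d)T.
\end{equation}
If $k\ge2r+2$, then $k-d\ge r+2$. Since $\binom d{r-1}\le T$ and $c\le k-1$, adding $\mu(X)$ to \eqref{trade} gives $\abs{E(\h)}\le\psi(d)$.

It remains to consider $k=2r+1$. Here $d=t=r$, $c=2r$ and $M_3=r^2+1+rN$. Suppose first that every vertex of $X$ is in at most $r-1$ outer hyperedges. By \eqref{trade},
\[
\abs{E(\h)}\le\binom{r+1}2+r(r-1)+(r-1)N=M_3+\binom r2-1-N.
\]
So we may assume that $N\le\binom r2-2$, which forces $r\ge4$. The same bound then gives
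\[
\abs{E(\h)}-N\le3\binom{r+1}3-r+4\le\binom{2r-1}3\le\binom{2r-1}r,
\]
and $\abs{E(\h)}\le M_2$.

Suppose instead that some $x\in X$ is in at least $r$ outer hyperedges. By Lemma \ref{tight}(i), $\mu(\{x\})\ge r$. The set $Q$ of Lemma \ref{star} has at least $r$ vertices, no two consecutive, so it consists of every second vertex of $C$. By Lemma \ref{tight}(ii), $s=0$. Suppose that some $h\in\J$ has two vertices outside $Q$, say $a^+$ and $b^+$ with $a,b\in Q$. If $h$ is on $C$, we can choose these vertices and the orientation so that $h$ lies between $a$ and $a^+$. Then
\[
a,a^-,\dots,b^+,h,a^+,\dots,b
\]
is a spanning path, contrary to Observation \ref{basic}(iii). So every member of $\J$ has at least $r-1$ vertices in $Q$. Hence $\abs{\J}\le r^2+1$ and $\abs{E(\h)}\le M_3$.
\end{proof}

The next lemma is needed when $c=r+2$. The existence of the cycle in part (iii) is a special case of a result of Brooks, Linz and Luo \cite{BLL}.

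\begin{lemma}\label{small}
Let $c=r+2$.
\begin{enumerate}
\item[(i)] Let $\Pi$ be a set of $j\ge2$ consecutive pairs of a cyclic ordering of $S$, and let $\kappa$ be the number of $r$-subsets of $S$ containing no pair of $\Pi$. If $\Pi$ consists of two intersecting pairs, then $\kappa=c$. Otherwise $j+\kappa\le c+1$.
\item[(ii)] If $S\setminus\{u\}$ is a clique, then the edges of any union of disjoint paths on this set can be assigned distinct hyperedges of the clique containing them.
\item[(iii)] If $S$ contains at least $c+1$ hyperedges, then $s=0$, and any two vertices of $S$ are joined by a spanning path.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking complements, $\kappa$ counts the $2$-sets that meet every pair of $\Pi$. This number is $c$ for two intersecting pairs, $4$ for two disjoint pairs, at most $3$ for $j=3$, at most $1$ for $j=4$, and $0$ for $j\ge5$. As $c\ge5$, we get (i). For (ii), extend the paths to a cycle $w_1\dots w_{r+1}$, and assign to $w_iw_{i+1}$ the hyperedge omitting $w_{i-1}$.

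For (iii), keep exactly $c+1$ hyperedges inside $S$. Each vertex is in at least two of them. Suppose that $u$ is in exactly two, $h$ and $h'$. Then $S\setminus\{u\}$ is a clique and $\abs{h\cup h'}\ge4$. Given $a,b\ne u$, choose $z\in(h\cup h')\setminus\{a,b,u\}$, say $z\in h$, and choose $z'\in h'\setminus\{u,z\}$. Order $S$ from $a$ to $b$ so that the neighbors of $u$ are $z$ and $z'$. By (ii), this gives a spanning path. A path ending at $u$, and a cycle with no protruding hyperedge, are found in the same way.

Now suppose that each vertex is in at least three of the hyperedges. Then for every $\Pi$ as in (i), at least $j$ hyperedges contain a pair of $\Pi$. For two pairs $xu,uy$ this holds because only one $r$-set contains $u$ but neither $x$ nor $y$. For all other $\Pi$ it follows from (i). In particular, at most one pair lies in no hyperedge. Since $c\ge5$, the complete graph on $S$ has a Hamiltonian cycle and a Hamiltonian $a$-$b$-path avoiding this pair. By Hall's theorem, each of them can be given distinct hyperedges inside $S$.
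\end{proof}

\begin{lemma}\label{sparse}
If $c=k-1\ge r+1$ and $\mu(Y)\le\abs Y$ for all $Y\subseteq X$, then $\abs{E(\h)}\le\max\{M_1,M_2\}$.
\end{lemma}

\begin{proof}
Put $q=\mu(X)$. By Lemma \ref{tight}(i) and the hypothesis, no two outer hyperedges share a vertex of $X$. If $q\ge2$ and there is no linked pair, then all outer hyperedges meet $S$ in the same single vertex.

\medskip\noindent\emph{Case 1: $c=r+1$.}
Here $\abs{E(\h)}=r+1+q$ by Lemma \ref{inner}. If $q\le1$, this is at most $M_1$ for $n\le2r$ and at most $M_2$ for $n>2r$. So let $q\ge2$.

Suppose that $a,b$ are linked. The hyperedge of $C$ between $b^-$ and $b$ is contained in $S$ by Lemma \ref{tight}(ii). It omits $a^-$, since otherwise $a,a^+,\dots,b^-,a^-,\dots,b^+,b$ would be a spanning path. So it is $S\setminus\{a^-\}$. Likewise, the hyperedge between $a^-$ and $a$ is $S\setminus\{b^-\}$, and the one between $a$ and $a^+$ is $S\setminus\{b^+\}$. These three hyperedges are distinct, so $b^+\ne a^-$. But then
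\[
a,a^+,\dots,b^-,\ S\setminus\{a^-\},\ b^+,\dots,a^-,\ S\setminus\{b^-\},\ b
\]
is a spanning path, a contradiction. Hence there is no linked pair, and $n\ge r+1+q(r-1)$. This gives $n-\abs{E(\h)}\ge q(r-2)\ge r-1$, so $\abs{E(\h)}\le M_2$.

\medskip
From now on $c\ge r+2$. If $s=0$ and there is no linked pair, then the outer hyperedges partition $X$. Either $q=1$ and $N\le r-1$, or $N=q(r-1)$, and in both cases $\abs{E(\h)}\le M_1$. So assume that $s\ge1$ or that a linked pair exists. Suppose for a contradiction that $\abs{E(\h)}>M_2$, that is,
\begin{equation}\label{excess}
\abs{\J}\ge\binom{c-1}r+2+(N-q).
\end{equation}
Note that if $q=N$, then every outer hyperedge has $r-1$ vertices in $S$, and there is a linked pair.

\medskip\noindent\emph{Case 2: $c=r+2$.}
Now \eqref{excess} reads $\abs{\J}\ge c+1+(N-q)$. By Lemma \ref{small}(iii), at most $c$ hyperedges lie inside $S$, so $s\ge\abs{\J}-c\ge1$.

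Suppose that $\abs{\J}\ge c+2$, so $s\ge2$. At most $c-s$ of the pairs $v_iv_{i+1}$ can be matched to distinct hyperedges inside $S$ containing them, since otherwise an augmenting path would decrease $s$. By the defect form of Hall's theorem, there is a set $\Pi$ of $j\ge s$ of these pairs such that at most $j-s$ hyperedges inside $S$ contain a pair of $\Pi$. Thus $\abs{\J}\le j+\kappa$. By Lemma \ref{small}(i), $\Pi=\{u^-u,uu^+\}$ for some $u$, and all sets counted by $\kappa$ are hyperedges. So $S\setminus\{u\}$ is a clique and $S\setminus\{u^-,u^+\}$ is a hyperedge. Go from $u^-$ to $u$ as on $C$, leave $u$ by $S\setminus\{u^-,u^+\}$, and return to $u^-$ through the rest of $S$ by Lemma \ref{small}(ii). This cycle has at most one protruding hyperedge, a contradiction.

Hence $\abs{\J}=c+1$ and $q=N$. Let two outer hyperedges meet $S$ in the $(r-1)$-sets $A$ and $B$. Since $c<2r$, Lemmas \ref{tight}(iii) and \ref{spacing} give $A=B$. No two vertices of $A$ are consecutive, so Lemma \ref{tight}(ii) gives $c\ge2(r-1)+s$. Thus $r=3$, $c=5$ and $s=1$. We may assume that $A=\{v_1,v_3\}$ and that $e_4$ protrudes.

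Let $g$ be the member of $\J$ not on $C$. It contains neither $v_2v_4$ nor $v_2v_5$, as there is no spanning $v_1$-$v_3$-path. It does not contain $v_4v_5$, by the minimality of $s$. So $g=A\cup\{v\}$ for some $v$, and $g$ can replace a hyperedge $g'$ of $C$ lying between $v$ and a vertex of $A$. The same reasoning, applied to the new cycle, gives $g'=A\cup\{v\}=g$, a contradiction.

\medskip\noindent\emph{Case 3: $c\ge r+3$.}
There are two vertices $u,w$ such that at most $c$ edges of $G$ meet $\{u,w\}$. If $a,b$ are linked, we can take $a^+,b^+$ or $a^-,b^-$, by Observation \ref{ore}. If $s\ge1$, then by minimality the image under $\phi$ of every Hamiltonian cycle of $G$ contains all protruding hyperedges. So some edge $uw$ lies on every Hamiltonian cycle. Then $G-uw$ has a Hamiltonian $u$-$w$-path but no Hamiltonian cycle, and by Ore's argument the degrees of $u$ and $w$ in $G-uw$ sum to at most $c-1$.

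For any such pair, let $j=\deg(u)\le\deg(w)$, so that $2\le j\le(c+1)/2$. If $c\ge r+4$, then by \eqref{weight} and the convexity of $\beta$,
\[
\abs{\J}\le\omega(G-u-w)+\beta(j)+\beta(c-j)\le\binom{c-2}r+2+\binom{c-2}{r-1}=\binom{c-1}r+2.
\]
If $c=r+3$, then $j\le r$, and applying \eqref{weight} to $G-u$ gives
\[
\abs{\J}\le j+\omega(G-u)\le\abs{E(G)}\le\binom{c-2}2+c=\binom{c-1}r+2.
\]
By \eqref{excess}, equality holds throughout. Therefore $q=N$ and $G-u-w$ is complete.

Take a linked pair $a,b$. Both $G-a^+-b^+$ and $G-a^--b^-$ are complete. The non-edge $a^-b^-$ must meet $\{a^+,b^+\}$, so we may assume that $a^+=b^-$; call this vertex $v$. Then $a^-b^+$ is the only possible non-edge of $G-v$. By Lemma \ref{tight}(ii), applied to the Berge cycle given by $\phi$, the hyperedges $\phi(av)$ and $\phi(vb)$ lie inside $S$. They are distinct, so one of them contains a vertex $z\notin\{a,v,b\}$. By symmetry, let it be $\phi(vb)$.

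A Hamiltonian $z$-$b$-path in $G-v-a$, preceded by $a,\phi(av),v,\phi(vb)$, would give a spanning $a$-$b$-path. The graph $G-v-a$ has $c-2\ge4$ vertices and misses at most the edge $a^-b^+$. So it has such a path unless $c=6$, $a^-b^+\notin E(G)$ and $z\notin\{a^-,b^+\}$.

In this last situation $r=3$ and $\abs{\J}=\abs{E(G)}=12$, and $G$ is $K_6$ minus the triangle on $U=\{v,a^-,b^+\}$. No edge of this graph lies on all its Hamiltonian cycles, so $s=0$. Only ten triples in $S$ have at most one vertex in $U$. So we can write $U=\{u_1,u_2,u_3\}$, where $u_1,u_2\in h$ for some $h\in\J$. The edge $\phi^{-1}(h)$ joins $u_1$ or $u_2$ to a vertex outside $U$. Hence one of the sequences
\[
a,u_1,u_2,z,u_3,b\qquad\text{and}\qquad a,u_2,u_1,z,u_3,b
\]
avoids it. Using $h$ for the pair $u_1u_2$, we obtain a spanning $a$-$b$-path, a contradiction.
\end{proof}

The last lemma treats short cycles when $k$ is $r+1$ or $r+2$. Its proof makes a different choice of the longest cycle.

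\begin{lemma}\label{short}
If $k\le r+2$ and $c\le r$, then $\abs{E(\h)}\le\max\{c,n-r+1\}$.
\end{lemma}

\begin{proof}
Assume that $\abs{E(\h)}>c$. Choose the longest cycle $C$ so that, if possible, some hyperedge off $C$ meets $S$. Subject to this, choose it so that, if possible, no $e_j$ equals $S$.

Since $k<2r$, Lemma \ref{key} gives $\mu(Y)\le\abs Y$ for all $Y\subseteq X$. By Hall's theorem, the outer hyperedges can be given distinct owners in $X$, each lying in the hyperedge it owns. We will select one hyperedge $g_0$ off $C$ as the \emph{root}, taking $g_0=S$ if $S$ is a hyperedge off $C$, and give owners to exactly the other hyperedges off $C$. Call a vertex of $X$ \emph{free} if it owns nothing. The set $W$ of free vertices has size $n-\abs{E(\h)}+1$, so we must show that $\abs W\ge r$.

A \emph{chain} of length $p\ge0$ from an unowned hyperedge $h_0$ is a path $h_0,y_1,h_1,\dots,y_p,h_p$ in $I$ in which $y_i$ owns $h_i$. If the chain cannot be extended, then $h_p\subseteq S\cup W\cup\{y_1,\dots,y_p\}$. We claim that for such a maximal chain from $h_0=e_j\ne S$,
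\begin{equation}\label{free}
\abs{h_p\cap W}\ge\max\{1,r-c-p\}.
\end{equation}
Only the bound $1$ needs proof. Suppose that $h_p\cap W=\emptyset$. Then $p\ge1$, because $e_j\not\subseteq S$. If $h_p$ meets $S$, then Observation \ref{basic}(ii) gives $c\ge2p+\abs{h_p\cap S}\ge r+p$, a contradiction. Otherwise $h_p\subseteq\{y_1,\dots,y_p\}$ closes a Berge cycle of length at least $r$ in $I-C$. Then $c\ge r$, and Observation \ref{basic}(i) gives $k\ge2r$, a contradiction. This proves \eqref{free}.

\medskip\noindent\emph{Case 1: some hyperedge off $C$ contains a vertex $v_i$.}
Take this hyperedge to be $S$ if $S$ is a hyperedge off $C$. Let $D$ be its component in $I-C$, and let $Q$ be the set of vertices of $S$ adjacent to $D$.

We may assume that $e_j\ne S$ whenever $v_j\in Q$. Indeed, let $e_j=S$. If both $v_j$ and $v_{j+1}$ were in $Q$, then by Observation \ref{basic}(ii) one hyperedge of $D$ would contain both. It could replace $e_j$, contrary to the choice of $C$. So it suffices to reverse $C$ if necessary.

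For $v_j\in Q$, the hyperedge $e_j$ is not adjacent to $D$, by Observation \ref{basic}(ii). For distinct $v_j,v_l\in Q$, no component $D'$ of $I-C$ is adjacent to both $e_j$ and $e_l$. Otherwise we would get a longer cycle by going from $v_j$ through $D$ to $v_l$, backwards along $C$ to $e_j$, through $D'$ to $e_l$, and forwards along $C$ to $v_j$. So the sets of free vertices supplied by \eqref{free} for the different $v_j\in Q$ are disjoint from each other and from $D$.

Choose the root among the hyperedges of $D$ containing $v_i$, the owners, and a chain $g_0,x_1,g_1,\dots,x_p,g_p$, so that $p$ is maximum. Then
\[
g_p\subseteq U:=Q\cup\{x_1,\dots,x_p\}\cup(W\cap D).
\]
If $p=0$, then $\abs W\ge\abs{W\cap D}+\abs Q\ge r$. So let $p\ge1$. If $g_p=U$, then $g_{p-1}$ has a vertex $z\notin U$, and $z$ owns a hyperedge. We can interchange the roles of $g_{p-1}$ and $g_p$ and then extend the chain through $z$, a contradiction. Thus $\abs U\ge r+1$.

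Take a maximal chain from $e_i$, of length $p'$, followed by a free vertex. Join it to the chain from $g_0$ by going around $C$ from $e_i$ to $v_i$. This gives a path with $p+c+p'+1$ vertices, so $p+c\le r+1$. If $g_p$ had no free vertex, then $\abs{g_p\cap S}\ge r-p\ge c-1$. But $g_p$ contains neither $v_{i-1}$ nor $v_{i+1}$, by Observation \ref{basic}(ii). This would force $c=2$, $p=r-1$ and $v_i\in g_p$, giving a Berge cycle of length $r>c$.

So the path extends by a free vertex of $g_p$, and $p+c+p'\le r$. By \eqref{free}, the chain from $e_i$ supplies at least $p$ free vertices. Altogether,
\[
\abs W\ge(r+1-p-\abs Q)+p+(\abs Q-1)=r.
\]

\medskip\noindent\emph{Case 2: no hyperedge off $C$ meets $S$.}
Let $D$ be a component of $I-C$ containing a hyperedge. Some vertex $x$ of $D$ lies in some $e_i$. Reversing $C$ if necessary, assume that $e_{i+1}\ne S$. The hyperedge $e_{i+1}$ contains no vertex of $D$ other than $x$, by Observation \ref{basic}(ii). It does not contain $x$ either, since replacing $v_{i+1}$ by $x$ would contradict the choice of $C$.

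Give owners to all outer hyperedges. Let the root $g_0$ be the hyperedge owned by $x$ or, if there is none, any hyperedge of $D$ containing $x$. After we remove the owner of $g_0$, the vertex $x$ is free. Take a maximal chain $g_0,x_1,\dots,x_p,g_p$. Then $g_p$ has at least $r-p$ free vertices. It has a free vertex $w\ne x$, since otherwise it would close a Berge cycle of length at least $r$ in $I-C$, which was excluded above.

Start at $w$ and follow this chain back to $g_0$. Continue through $x,e_i,v_i$ and backwards along $C$ to $e_{i+1}$, and then along a maximal chain of length $p'$ to a free vertex. This path has $p+c+p'+2$ vertices, so $p+c+p'\le r$. The second chain avoids $D$, so \eqref{free} gives $\abs W\ge(r-p)+(r-c-p')\ge r$.
\end{proof}

We now put the cases together. If $k\le r+2$ and $c\le r$, then Lemma \ref{short} gives $\abs{E(\h)}\le\max\{k-1,M_2\}$. So assume that $k\ge r+3$ or $c\ge r+1$, and choose $C$ with $s$ minimum. By Lemma \ref{dense}, we may assume that $\mu(Y)\le\abs Y$ for all $Y\subseteq X$. If $c=k-1$, then $c\ge r+1$, and Lemma \ref{sparse} applies. If $c\le k-2$, then $k\ge r+3$, and Lemma \ref{inner} gives
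\[
\abs{E(\h)}\le n+\max\left\{0,\binom cr-c\right\}\le n+\binom{k-2}r-(k-2)=M_2.
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
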